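\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\dH}{d_{\CH}}
\newcommand{\Seq}{\mathcal{S}}

\title{Long Traces and the Cost of Hull Parking\\ in Flip Sequences Between Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{flip} exchanges one edge of a plane spanning tree so that the result is again a plane spanning tree. For points in convex position, Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber found pairs of trees for which every shortest flip sequence flips some edge three or four times, and they conjectured that this number is unbounded.

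We prove their conjecture with the optimal dependence on the flip distance. For every $k\ge1$ there are two trees on $8k+4$ points, at distance $7k+1$, such that every shortest sequence flips one edge $k+1$ times. Conversely, for $k\ge2$, no pair at a smaller distance forces $k+1$ flips of one edge.

We also bound the cost of parking edges only on the convex hull. This restriction adds at most $\lfloor(d-1)/7\rfloor$ flips to a distance $d\geq1$, and it can increase the distance by a factor of $17/15$. The previous lower bound on this factor was $9/8$.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two states of a system and a rule for changing a state locally, and we look for a short sequence of changes that leads from one state to the other. Sliding-block puzzles are an everyday example. The standard geometric example is the exchange of diagonals in triangulations of a convex polygon, which models rotations in binary trees. There, shortest sequences have a useful structure: they never touch a diagonal that both triangulations share~\cite{STT}.

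This paper concerns plane spanning trees on $n$ points in convex position. A \emph{flip} replaces one edge by another so that the result is again such a tree. The \emph{flip distance} $d(T_I,T_F)$ is the least number of flips that turn an initial tree $T_I$ into a final tree $T_F$. It is NP-hard to compute~\cite{BDKUV}. Its maximum is at least $(\frac{11}{7}-o(1))n$~\cite{BDKUV} and at most $\frac53n-3$~\cite{BKUV}.

The algorithms behind the upper bounds in~\cite{ABB,BDPW,BKUV} move an edge to its final position either directly or after \emph{parking} it once on the convex hull. Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber~\cite{ADKRV} showed that neither feature can be assumed of a shortest sequence.

First, let $\dH(T_I,T_F)$ be the flip distance when only edges of $T_I$, of $T_F$, and of the convex hull may be used. They gave pairs on $10k+2$ points with $d=8k$ and $\dH\ge9k$. This refuted the \emph{parking conjecture} $\dH=d$.

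Second, follow an edge of $T_I$ through the flips that move it. The list of its positions is its \emph{trace}, and the number of these flips is the length of the trace. Let $\tau(T_I,T_F)$ be the least $\ell$ such that some shortest sequence has no trace longer than $\ell$. By computer, they verified $\tau=3$ for a pair on $22$ points and $\tau=4$ for a pair on $32$ points. This refuted the \emph{reparking conjecture} $\tau\le2$ and led them to the following.

\begin{conjecture}[\cite{ADKRV}]\label{conj}
The value $\tau(T_I,T_F)$ is not bounded by any constant.
\end{conjecture}

\subsection{Our contributions}

We prove Conjecture~\ref{conj} and determine exactly at which distance each trace length can first be forced. We also bound the worst ratio $\dH/d$ from both sides. No proof relies on a computer. We begin with two results that limit how far shortest sequences can be from the conjectured forms.

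\begin{theorem}\label{thm:traceupper}
If two plane spanning trees on $n$ points in convex position have flip distance $d$ and $\tau\ge3$, then $d\ge7\tau-6$ and $n\ge6\tau-4$.
\end{theorem}

\begin{theorem}\label{thm:parkupper}
Any two plane spanning trees on points in convex position with flip distance $d\ge1$ satisfy $\dH\le d+\lfloor(d-1)/7\rfloor$.
\end{theorem}

The earlier upper bound~\cite{ADKRV} pays one additional flip for every parking diagonal. By Theorem~\ref{thm:parkupper}, hull parking cannot lose two flips at a distance below $15$. It does lose two at distance $15$.

\begin{theorem}\label{thm:parklower}
There are two plane spanning trees on $28$ points in convex position with $d=15$ and $\dH=17$. For every $k\ge1$ there are two on $26k+2$ points with $d\le15k$ and $\dH\ge17k$.
\end{theorem}

Our main result settles Conjecture~\ref{conj} and matches the first bound of Theorem~\ref{thm:traceupper}.

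\begin{theorem}\label{thm:tracelower}
For every $k\ge1$ there are two plane spanning trees on $8k+4$ points in convex position with $d=7k+1$ such that every shortest flip sequence between them has a trace of length $k+1$.
\end{theorem}

\begin{corollary}
For every $\ell\ge3$, the least flip distance of a pair with $\tau\ge\ell$ is exactly $7\ell-6$. The least number of points of such a pair lies between $6\ell-4$ and $8\ell-4$. Moreover, $\frac{17}{15}\le\sup\dH/d\le\frac87$.
\end{corollary}

In particular, traces of length three and four are already forced on $20$ and $28$ points. Theorem~\ref{thm:parklower} improves on~\cite{ADKRV} relative to the distance, but not relative to the number of points.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:positive} proves the two upper bounds, and Section~\ref{sec:counter} gives the two constructions. The two lemmas marked ($\star$) are proved in the appendix.

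\subsection{Further related work}

The flip graph of plane spanning trees was shown to be connected by Avis and Fukuda~\cite{AF}. An edge of $T_I\cap T_F$ is called \emph{happy}. Happy hull edges are never flipped in a shortest sequence~\cite{ABB}, whereas a happy diagonal may have to be flipped~\cite{Happy}. If the two edges of a flip are not allowed to cross, then hull parking is optimal~\cite{ADV} and no edge needs more than two flips~\cite{ADKRV}.

We reuse several earlier ideas. Lemma~\ref{lem:first} is a variant of the normalization arguments in~\cite{ABB,ADKRV}. Lemma~\ref{lem:three}(b) comes from~\cite{ADV,ADKRV}. The correspondence between tree edges and hull gaps is central to~\cite{BKUV}. From~\cite{ADKRV} we take the replacement of a diagonal by two hull edges and the gluing of instances along happy edges. Both of our constructions are modelled on the examples in~\cite{ADKRV}, in which a parked diagonal enables three flips on each of its sides.

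\section{Preliminaries}\label{sec:prelim}

Only the cyclic order of the points matters, so we place them on a circle. We write $\CH$ for the set of \emph{hull edges} and call all other segments \emph{diagonals}. The two \emph{sides} of a segment are closed, so both contain its endpoints. A path in a plane tree between two points on the same side of a tree edge stays on that side.

\paragraph{Flip.}
We write $e\to f$ for the flip from $T$ to $T-e+f$. A \emph{hull sequence} from $T_I$ to $T_F$ is a flip sequence that uses only segments of $T_I\cup T_F\cup\CH$.

\paragraph{Trace.}
A segment that is removed and inserted again counts as a new edge. The trace $(e_0,\dots,e_\ell)$ of $e_0\in T_I$ is formed by the flips $e_0\to e_1,\dots,e_{\ell-1}\to e_\ell$, where $e_\ell$ is never removed. The edges $e_1,\dots,e_{\ell-1}$ are \emph{temporary}. The \emph{lifetime} of a temporary edge consists of the flips strictly between its insertion and its removal.

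\paragraph{Faces and gaps.}
A \emph{gap} is an arc between consecutive points, and we identify it with the corresponding hull edge. A plane spanning tree $T$ cuts the disk into $n$ faces. Each face has exactly one gap on its boundary, and adjacency across edges of $T$ turns the faces into a tree. The \emph{gaps of an edge} $e\in T$ are the gaps of its two faces. They are the only gaps whose endpoints lie in different components of $T-e$. A diagonal has one gap on each side. A flip $e\to f$ merges the two faces of $e$, splits their union along $f$, and changes no other face. The \emph{gaps of the flip} are the gaps of these two faces.

\begin{observation}\label{obs}\
\begin{enumerate}
\item[(a)] Two consecutive flips without a common gap can be swapped, and both keep their gaps.
\item[(b)] While a diagonal $f$ with sides $X,Y$ is present, every flip has its edges and gaps on one side of $f$. A flip on side $Y$ remains valid, with the same gaps, if the subtree on $X$ (including $f$) is replaced by another plane spanning tree of $X$. In particular, $f$ may be replaced by its gap on side $X$.
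\item[(c)] If $h\in T'\setminus T$ crosses no edge of $T$, then some flip in $T$ inserts $h$ and removes an edge of $T\setminus T'$.
\end{enumerate}
\end{observation}

In (a), the flips change different faces. In (b), the subtree on $X$ matters only because it connects the endpoints of $f$. In (c), the cycle in $T+h$ is not contained in $T'$.

\section{Positive results on structural properties}\label{sec:positive}

\subsection{Tidy sequences}

\begin{lemma}\label{lem:first}
Let $\Seq$ be a flip sequence from $T_I$ to $T_F$, and let $C$ be a set of segments that cross no edge occurring in $\Seq$. Then there is a flip sequence from $T_I$ to $T_F$ that inserts no segment more often than $\Seq$ does, and in which the flips inserting segments of $C$ come first. These flips insert distinct segments that are not in $T_I$, and they remove edges of $T_I$.
\end{lemma}

\begin{proof}
Among the sequences that insert no segment more often than $\Seq$, take a shortest one $T_0,T_1,\dots$. Subject to this, minimize the sum of the positions of the flips that insert segments of $C$.

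Suppose that $T_{i-1}\to T_i$ inserts a segment outside $C$ and that $T_i\to T_{i+1}$ inserts $h\in C$. Both segments belong to $T_{i+1}\setminus T_{i-1}$, since otherwise one flip would suffice. By Observation~\ref{obs}(c) we can insert $h$ first, a contradiction. Hence the segments of $C$ are inserted by the first $j$ flips, for some $j$. Again by Observation~\ref{obs}(c), $T_j$ can be reached by inserting the edges of $T_j\setminus T_0$ one by one. So $j=|T_j\setminus T_0|$, which gives the last claim.
\end{proof}

The new sequence never inserts a happy edge of $C$, and so it never removes one. If $\Seq$ is shortest, then both sequences make the same insertions. With $C=\CH$ we recover the fact that shortest sequences keep all happy hull edges.

A sequence is \emph{tidy} if it is shortest and, subject to that, inserts as few diagonals as possible. A \emph{tidy hull sequence} is defined in the same way within the class of hull sequences.

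Apply Lemma~\ref{lem:first} with $C=\CH$ to a tidy sequence, and then to the reversal of the part after the hull insertions. Nothing can be shortened, so the inserted and the removed segments stay the same. We obtain a tidy sequence in \emph{normal form}, which has three parts:
\begin{itemize}
\item a \emph{prefix}, whose flips replace edges of $T_I$ by hull edges;
\item a \emph{core}, which inserts and removes only diagonals;
\item a \emph{suffix}, whose flips replace hull edges by edges of $T_F$.
\end{itemize}
The core is a tidy sequence between trees $A\subseteq T_I\cup\CH$ and $B\subseteq T_F\cup\CH$.

\begin{lemma}\label{lem:three}
Let $f$ be a temporary diagonal of a tidy sequence or of a tidy hull sequence, with flips $e\to f$ and $f\to e'$.
\begin{enumerate}
\item[(a)] On each side of $f$, at least three flips in the lifetime of $f$ change the face of $f$.
\item[(b)] Both $e$ and $e'$ cross $f$.
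\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X,Y$ be the sides of $f$. Suppose that at most two flips change the face of $f$ on side $X$, and call them $\varphi_1,\varphi_2$ as far as they exist. Let $h$ be the gap of this face after $\varphi_1$, or throughout if $\varphi_1$ does not exist.

The flips on side $X$ before $\varphi_1$ share no gap with $e\to f$, so we can move them in front of it. Likewise, we move those after $\varphi_2$ behind $f\to e'$. Flips on different sides commute. We may thus assume the order
\[
e\to f,\quad\varphi_1,\quad\mathcal B,\quad\varphi_2,\quad f\to e',
\]
where no flip of the block $\mathcal B$ has gap $h$. This block remains valid with $h$ in place of $f$. For its flips on side $Y$ this is Observation~\ref{obs}(b), and its flips on side $X$ can be swapped with the flip $h\to f$.

Compared to the tree before $e\to f$, the first tree of the modified block has at most two new edges: $h$ and the edge inserted by $\varphi_1$. By Observation~\ref{obs}(c), we can reach it by inserting each new edge once. The same argument, read backwards, applies at the end of the block. The resulting sequence is no longer and inserts fewer diagonals. It uses no new segment other than the hull edge $h$. This is a contradiction.

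(b) Suppose that $e$ does not cross $f$, say it lies on side $Y$. Then the tree induces a spanning tree on $Y$ both before and after $e\to f$. By Observation~\ref{obs}(b), all flips on side $X$ in the lifetime of $f$ can be made before $e\to f$. The sequence stays tidy, which contradicts (a). The case of $e'$ is symmetric.
\end{proof}

By (b), a trace of a tidy sequence that contains a temporary diagonal consists of diagonals only.

\subsection{The length of traces}

A \emph{link} on a gap $g$ is a pair of flips that are consecutive among the flips having gap $g$. We identify it with the face with gap $g$ that the first flip creates and the second one destroys. Swaps as in Observation~\ref{obs}(a) preserve all links. By Lemma~\ref{lem:three}(a), the faces of a temporary diagonal of a tidy sequence form at least four links on each side.

\begin{lemma}\label{lem:links}
A sequence with $d\ge1$ flips and $p$ temporary edges has at most $d+p-1$ links.
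\end{lemma}

\begin{proof}
The sequence removes $d-p\geq1$ edges of its initial tree, and both faces of each of them must change. Since the faces form a tree, at least $d-p+1$ gaps occur in flips. A gap that occurs in $j\geq1$ flips carries $j-1$ links, and every flip has two gaps. So there are at most $2d-(d-p+1)$ links.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traceupper}]
Take a tidy sequence in normal form. It has a trace $(e_0,\dots,e_{k+1})$ with $k+1\ge\tau\ge3$. The edge $e_2$ replaces a temporary edge, so it is not inserted in the prefix. It is therefore a temporary diagonal. Hence the trace consists of diagonals and lies in the core. The lifetimes of $e_1,\dots,e_k$ are disjoint, and each contains at least six flips. So $d\ge(k+1)+6k\ge7\tau-6$.

For the second bound, suppose that the core has $d'$ flips, $p$ temporary edges, and $\Lambda$ links. The faces of $e_1,\dots,e_k$ give $8k$ distinct links. Let $f$ be any other temporary diagonal. While $f$ is present, the current edge of our trace stays on one side of $f$. The faces of $f$ on the other side give at least four links, and none of them is bounded by an edge of the trace. No face is counted for two such diagonals, because the regions that they cut off from the face do not overlap and cannot both contain the current edge of the trace.

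Thus $\Lambda\ge8k+4(p-k)$. The core removes $d'-p$ edges of its initial tree, so Lemma~\ref{lem:links} gives
\[
n-1\ \ge\ d'-p\ \ge\ \Lambda-2p+1\ \ge\ 4k+2p+1\ \ge\ 6k+1.
\]
Hence $n\ge6\tau-4$.
\end{proof}

\subsection{The cost of hull parking}\label{sec:cost}

A temporary diagonal can be replaced by two hull edges, and by Lemma~\ref{lem:first} each hull edge has to be inserted only once. We therefore look for a small set of hull edges that serves all temporary diagonals. For the following definitions and the two lemmas, let $\Seq$ be a tidy sequence of length $d$ that neither inserts nor removes a hull edge.

Let $f$ be a temporary diagonal, inserted by the flip $\beta$. Let $\varphi$ be the first flip after $\beta$ that changes the face of $f$ on a side $X$. The \emph{early corner} of $f$ on side $X$ consists of two links that meet at its \emph{pivot} $\varphi$. The \emph{outer link} runs from $\beta$ to $\varphi$. Let $g$ be its gap, called the \emph{outer gap}, and let $g'$ be the other gap of $\varphi$.
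\begin{itemize}
\item If a later flip has gap $g$, then the \emph{inner link} is the link on $g$ that starts at $\varphi$.
\item Otherwise, the face of $f$ after $\varphi$ has gap $g'$, because it will change again. This face is then the inner link.
\end{itemize}
The gap $g$ is \emph{admissible} for the corner. In the second case $g'$ is admissible too, provided that $\beta$ does not remove a temporary edge. \emph{Late corners} are defined in the same way with time reversed.

So $f$ has four corners. An \emph{option} of $f$ consists of the early corner on one side and the late corner on the other side. A set $S$ of gaps \emph{covers} $f$ if, for one of the two options, it contains an admissible gap of each of its two corners. Any admissible gap of $f$ can be completed by one more gap to a set that covers $f$.

\begin{lemma}[$\star$]\label{lem:cover}
Suppose that a set $S$ of gaps covers every member of a set $Q$ of temporary diagonals. Then there is a flip sequence from $T_I$ to $T_F$ that first inserts at most $|S|$ distinct hull edges that are not in $T_I$, and then inserts at most $d-|Q|$ diagonals. These diagonals are among the edges outside $Q$ that $\Seq$ inserts.
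\end{lemma}

\begin{lemma}[$\star$]\label{lem:corners}
Let $f$ be a temporary diagonal.
\begin{enumerate}
\item[(a)] The eight links in the corners of $f$ are distinct.
\item[(b)] The four links of an option of $f$ are not all corner links of one other temporary diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:parkupper}]
Put $\lambda(d)=\lfloor(d-1)/7\rfloor$ for $d\geq1$ and $\lambda(0)=0$. We prove $\dH\le d+\lambda(d)$ by induction on $d$, the case $d=0$ being trivial. If $A\subseteq T_I\cup\CH$ and $B\subseteq T_F\cup\CH$, then a hull sequence between $A$ and $B$ uses only segments of $T_I\cup T_F\cup\CH$.

Take a tidy sequence $\Seq$ in normal form. If its prefix or suffix is not empty, apply induction to the core. So assume that $\Seq$ flips no hull edge. In particular, $T_I$ and $T_F$ have the same hull edges. By Lemma~\ref{lem:cover} and tidiness,
\begin{equation}\label{eq:two}
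\text{no set of at most two gaps covers two temporary diagonals.}
\end{equation}

\emph{Case 1: A set of at most four gaps covers three temporary diagonals.}
Then $d\ge8$ by Lemma~\ref{lem:three}. The sequence from Lemma~\ref{lem:cover} inserts fewer diagonals than $\Seq$, so it is longer. It therefore inserts exactly four hull edges, which yields a tree $A$, and then makes exactly $d-3$ further flips.

The four hull edges are not in $T_F$. Apply Lemma~\ref{lem:first} to the reversal of the last $d-3$ flips. This gives a sequence from $T_F$ to $A$ of length at most $d-3$ that starts with $j\ge4$ hull insertions. Let $B$ be the tree after them. Then $d(A,B)\le d-3-j\le d-7$, and by induction
\[
\dH(T_I,T_F)\le4+j+d(A,B)+\lambda(d-7)\le d+1+\lambda(d-7)=d+\lambda(d).
\]

\emph{Case 2: No set of at most four gaps covers three temporary diagonals.}
Consider a flip $f\to f'$ between temporary diagonals. Its two gaps are the only admissible gaps of the late corners of $f$ and of the early corners of $f'$. It follows that $j$ consecutive temporary diagonals of a trace are covered by $j+1$ gaps. So no trace has more than two temporary diagonals. Let $p_1$ and $p_2$ be the numbers of traces with one and with two, and put $p=p_1+2p_2$.

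If a trace has two temporary diagonals, then each of their admissible gaps lies in a set of three gaps that covers both. Such a gap is therefore not admissible for a diagonal of another trace. These gaps carry at least nine links: the eight outer links of the two diagonals, and the inner link of an early corner of the first one.

Now consider the $p_1$ diagonals of the remaining traces. All their corner links lie on admissible gaps, so no link is a corner link of three of them. Define a multigraph $M$ on these diagonals with one edge for every link that is a corner link of two of them. At each of its ends, an edge of $M$ belongs to one corner, and a corner has at most two edges. The following properties hold.
\begin{enumerate}
\item[(i)] If both corners of an option of $f$ have edges, then all edges of this option lead to the same neighbour. Otherwise two gaps would cover $f$, and two more would cover two neighbours.
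\item[(ii)] An option has at most three edges, and if it has three, then they are parallel. This follows from (i) and Lemma~\ref{lem:corners}(b).
\item[(iii)] Three parallel edges cannot lie in a single option at both of their ends. Otherwise two of them would lie in different corners at both ends, contrary to \eqref{eq:two}.
\end{enumerate}

We claim that $M$ has a matching of size $\nu\ge|E(M)|/7$. Properties (ii) and (iii) survive the deletion of vertices. So it suffices to find adjacent vertices $f,f'$ that together meet at most seven edges. Choose them with the largest number $\mu$ of parallel edges.

If $\mu\le2$, then all degrees are at most four by (ii), and $f,f'$ meet at most $8-\mu\le7$ edges. Let $\mu\ge3$, and note that $\mu\le6$. By (ii), an option with $j\ge1$ of the $\mu$ edges has at most $\max\{0,2-j\}$ other edges. Hence an end at which the $\mu$ edges occupy both options has at most one other edge, and it has none if $\mu\ge5$. If they occupy only one option at some end, then $\mu=3$ and this end has at most three other edges. By (iii), this happens at no more than one end. In every case $f,f'$ meet at most seven edges, which proves the claim.

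Consequently $\Seq$ has at least $8p_1-7\nu+9p_2$ links, and Lemma~\ref{lem:links} yields
\[
d-1\ \ge\ 8p_1-7\nu+9p_2-p\ =\ 7(p_1+p_2-\nu).
\]
Three gaps cover a matched pair, three cover the two diagonals of one trace, and two cover an unmatched diagonal. So all $p$ temporary diagonals are covered by at most $2p_1-\nu+3p_2=p+(p_1+p_2-\nu)$ gaps. Lemma~\ref{lem:cover} now gives a hull sequence of length at most $d+p_1+p_2-\nu\le d+\lambda(d)$.
\end{proof}

\section{Counterexamples for general flips}\label{sec:counter}

In both constructions, edges of $T_I\setminus T_F$ are \emph{red} and edges of $T_F\setminus T_I$ are \emph{blue}.

\subsection{The parking edge property}

Place $18$ points on the upper half and $10$ points on the lower half of the circle. From left to right they are
\[
a_0,a_0',\ X_1,\ a_1,a_1',\ X_2,\ a_2,a_2'\qquad\text{and}\qquad c_0,c_0',\ c_1,c_1',\ \dots,\ c_4,c_4',
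\]
where $X_j=(u_{j1},v_{j1},u_{j2},v_{j2},u_{j3},v_{j3})$. The happy edges are the $14$ hull edges $A_j=a_ja_j'$, $U_{jl}=u_{jl}v_{jl}$, and $M_i=c_ic_i'$. Each tree has $13$ further edges, where $j\in\{1,2\}$ and $l\in\{1,2,3\}$:
\begin{align*}
\text{red:}\quad&r_{jl}=a_ju_{jl},&&e_j=c_{j-1}u_{j1},&&y_i=c_ia'_{\min\{i,2\}}\quad(0\le i\le4),\\
\text{blue:}\quad&b_{jl}=a'_{j-1}v_{jl},&&e_j'=c'_{j+2}v_{j3},&&z_i=c_i'a_{\max\{i-2,0\}}\quad(0\le i\le4).
\end{align*}
The left--right reflection exchanges $T_I$ and $T_F$. Table~\ref{tab} lists all crossings.

\begin{table}[htb]
\centering
\caption{Crossings between blue and red edges.}\label{tab}
\smallskip
\begin{tabular}{|l|l||l|l|}
\hline
blue&crosses&blue&crosses\\\hline
$z_0$&$y_0,e_1$&$z_4$&$y_2,y_3,y_4$\\
$z_1$&$y_0,e_1,y_1,e_2$&$e_1'$&$y_1,e_2,y_2,y_3,r_{11},r_{12},r_{13}$\\
$z_2$&$y_0,e_1,y_1,e_2,y_2$&$e_2'$&$y_2,y_3,y_4,r_{21},r_{22},r_{23}$\\
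$z_3$&$y_1,e_2,y_2,y_3$&$b_{jl}$&$e_j,r_{j1},\dots,r_{jl}$\\\hline
\end{tabular}
\end{table}

With $f_j=a'_{j-1}a_j$, the following $15$ flips lead from $T_I$ to $T_F$:
\begin{gather*}
e_1\to f_1,\quad y_0\to z_0,\quad e_2\to f_2,\quad y_1\to z_1,\quad r_{jl}\to b_{jl}\ \ (j=1,2;\ l=1,2,3),\\
y_2\to z_2,\quad y_3\to z_3,\quad f_1\to e_1',\quad y_4\to z_4,\quad f_2\to e_2'.
\end{gather*}

\begin{lemma}\label{lem:17}
Every hull sequence between these two trees has at least $17$ flips.
\end{lemma}

\begin{proof}
Suppose that a tidy hull sequence has at most $16$ flips. By Lemma~\ref{lem:first} it keeps all happy edges, so we regard each of them as a single node.

Every blue edge crosses two red edges, so the first flip inserts a hull edge. By symmetry, the last flip removes one. Suppose that there is a temporary diagonal. By Lemma~\ref{lem:three}(b), its trace alternates between red and blue segments. The trace starts red and ends blue, so it has length at least three. Together with the lifetimes of its temporary edges it accounts for at least $3+12$ flips. These include neither the first nor the last flip, which is impossible.

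Hence no red edge is reinserted and no blue edge is removed. The set $S$ of unhappy hull edges that occur in the sequence has size at most $16-13=3$.

Let $G_0=A_0M_0$, $G_i=M_{i-1}M_i$ for $1\le i\le4$, and $G_5=M_4A_2$ be the gaps along the lower side. Let $k_0$ of them be in $S$. For $j=1,2$, let $k_j$ be the number of gaps of $S$ among the four gaps between $A_{j-1}$ and $A_j$. Call a node $U_{j1}$ or $U_{j3}$ \emph{free} if neither gap next to it is in $S$. At least $2-k_j$ of these two nodes are free. We claim the following.
\begin{enumerate}
\item[(1)] If $U_{11}$ is free, then $G_1\in S$ or $G_0,G_2\in S$.
\item[(2)] If $U_{21}$ is free, then either $G_2\in S$, or $G_1,G_3\in S$ and $k_1\ge1$.
\item[(3)] If $U_{13}$ is free, then either $G_3\in S$, or $G_2,G_4\in S$ and $k_2\ge1$.
\item[(4)] If $U_{23}$ is free, then $G_4\in S$ or $G_3,G_5\in S$.
\end{enumerate}
Claims (3) and (4) follow from (2) and (1) by reflection and time reversal.

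Suppose that $U_{j1}$ is free. Let $\psi_j$ be the first flip that removes $e_j$ or $r_{j1}$, and let $T$ be the tree before it. No blue edge crossing $e_j$ or $r_{j1}$ is in $T$. The flip cannot insert an edge $b_{jl}$, so $U_{j1}$ is a leaf afterwards. Consequently, if $e_j$ is the only edge of $T$ that leaves a set $W\not\ni U_{j1}$ of nodes, then $\psi_j$ inserts an edge that leaves $W$.

For (1), assume $G_1\notin S$ and take $W=\{A_0,M_0\}$. Then $\psi_1$ inserts $z_1$ or $z_2$, so $y_0,y_1,e_2\notin T$. The only edge of $T$ that can reach $A_0$ is now $G_0$, and the only one that can reach $M_1$ is $G_2$.

For (2), assume $G_2\notin S$ and take $W=\{A_0,A_1,M_0,M_1,U_{11},U_{12},U_{13}\}$. Then $\psi_2$ inserts $z_2$, $z_3$, or $e_1'$, so $y_1,y_2\notin T$. Thus $M_2$ is attached by $G_3$. Since $W$ is connected in $T$, the node $M_1$ is attached by $G_1$.

It remains to exclude $k_1=0$. In that case the path from $A_1$ to $M_1$ in $T$ must start with $r_{11},e_1$, because $r_{1l}$ crosses $b_{1l}$. So $\psi_2$ precedes $\psi_1$ and does not insert $z_2$. Hence $y_3\notin T$, and $\{M_2,M_3\}$ is attached by $G_4$. This gives $S=\{G_1,G_3,G_4\}$. Now consider $\psi_1$ with $W=\{A_0,M_0,M_1\}$. As $y_1$ and $e_2$ are already gone, $\psi_1$ must insert $z_2$. But then $y_0$ is absent before $\psi_1$ and $A_0$ is isolated. This proves (2).

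Since $k_0+k_1+k_2\le3$, some node is free, and so $k_0\ge1$. If $k_0=1$, then two nodes are free, and (1)--(4) require two different gaps $G_i$. So $k_0\ge2$, and by symmetry we may assume $k_1=0$ and $k_2\le1$.

If $k_2=0$, then $S$ contains $G_2$, $G_3$, one of $G_0,G_1$, and one of $G_4,G_5$, which is too many. If $k_2=1$, then $k_0=2$, and (1) and (3) force these two gaps to be $G_1$ and $G_3$. One of $U_{21},U_{23}$ is free, so (2) or (4) is violated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parklower}]
We have shown $d\le15$ and $\dH\ge17$, and Theorem~\ref{thm:parkupper} forces equality in both.

Glue $k$ copies in a row by identifying the edge $A_2$ of each copy with the edge $A_0$ of the next. This gives two trees on $26k+2$ points with $d\le15k$. No edge of a hull sequence crosses a glued edge. By Lemma~\ref{lem:first}, applied to the set of glued edges, some shortest hull sequence keeps all of them. It splits into hull sequences for the $k$ copies, so it has at least $17k$ flips.
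\end{proof}

\subsection{The reparking property}

We now prove Theorem~\ref{thm:tracelower}. The trees are built in $k$ stages, and a single temporary edge will have to serve all of them.

\paragraph{Construction.}
Let $B_i=(x_i,y_i,z_i,q_i)$ for $1\le i\le k$, and let $B_{k+1}=(x_{k+1})$. Start a row with a point $q_0$. Append $B_1,B_2,\dots,B_{k+1}$ alternately on its left and on its right, each listed from the inside to the outside. Place the row on an open half of the circle and add the antipode $u'$ of each point $u$. This gives $8k+4$ points. Take the following edges for $1\le i\le k$, together with their antipodal images:
\[
\begin{array}{ll}
\text{happy (all on the hull):}&x_iy_i\quad\text{and}\quad q_kx'_{k+1},\\[2pt]
\text{red, of stage $i$:}&q'_{i-1}x_i,\quad q'_{i-1}z_i,\quad z_ix'_{i+1},\\[2pt]
\text{blue, of stage $i$:}&q_{i-1}y_i,\quad q_{i-1}z_i,\quad q_{i-1}q_i.
\end{array}
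\]
Put $e_0=x_1x_1'$ and $e_i=q_{i-1}q'_{i-1}$ for $1\le i\le k+1$. These segments are diameters, so they cross pairwise. We add $e_0$ as a red edge of stage $0$ and $e_{k+1}$ as a blue edge of stage $k+1$. The tree $T_I$ consists of the happy edges and the $6k+1$ red edges. The tree $T_F$ consists of the happy edges and the $6k+1$ blue edges.

The points $q_{i-1},x_i,y_i,z_i$ (as far as they exist) and their antipodes have \emph{level} $i$. For a fixed $i\in\{1,\dots,k\}$ we abbreviate
\[
b=q_{i-1},\qquad x=x_i,\qquad y=y_i,\qquad z=z_i,\qquad q=q_i,\qquad v=x'_{i+1}.
\]
Up to reflection, the cyclic order of the points is then
\[
b,\ N,\ x,\ y,\ z,\ F,\ b',\ N',\ x',\ y',\ z',\ F'.
\]
Here $N\cup N'$ contains the points of level less than $i$, and $F\cup F'$ contains those of level greater than $i$. The interval $F$ starts with $q$ and ends with $v$. Stage $i$ consists of the red edges $b'x,b'z,zv$, the blue edges $by,bz,bq$, and their antipodal images. The edges of the other stages are located as follows.
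\begin{itemize}
\item Earlier blue edges lie within $N\cup\{b\}$ or within $N'\cup\{b'\}$.
\item Earlier red edges join $N\cup\{x\}$ to $N'\cup\{x'\}$.
\item Later red edges lie within $F$ or within $F'$.
\item Later blue edges, and all $e_j$ with $j>i$, join $F\setminus\{v\}$ to $F'\setminus\{v'\}$.
\end{itemize}
We will use two consequences.
\begin{enumerate}
\item[(A)] A blue edge of stage at least $i$ crosses every earlier red edge, every segment from $N$ to $N'$, and at least one of $b'x$ and $bx'$.
\item[(B)] A red edge of stage at most $i$ crosses every later blue edge, every $e_j$ with $j>i$, and at least one of $bq$ and $b'q'$.
\end{enumerate}

The \emph{chain} that starts at $b'x$ is the sequence
\[
\rho_0=b'x,\quad\rho_1=b'z,\quad\rho_2=zv,\quad\rho_3=qv,\quad\rho_4=qz'_{i+1},\quad\dots
\]
It contains three red edges of every stage from $i$ to $k$ and ends with the happy edge $q_kx'_{k+1}$ or its antipodal image. Its edges cut off nested intervals of points. We say that a point lies \emph{behind} $\rho_j$ if it is strictly inside the interval of $\rho_j$. The antipodal chain starts at $bx'$. For $i=1$, each of the two chains spans one half of the points together with the edges $x_jy_j$, and $e_0$ joins the halves. So $T_I$ is a plane spanning tree.

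\begin{lemma}\label{lem:seq}
There is a flip sequence of length $7k+1$ from $T_I$ to $T_F$.
\end{lemma}

\begin{proof}
Let $H_i$ consist of the happy edges, the blue edges of stage less than $i$, and the red edges of stage at least $i$. The flip $e_0\to e_1$ turns $T_I=H_1+e_0$ into $H_1+e_1$. In $H_i+e_i$, where $e_i=bb'$, make the flips
\[
b'x\to by,\qquad b'z\to bz,\qquad zv\to bq.
\]
They reattach $\{x,y\}$, then $\{z\}\cup F$, and then $F$, and they create no crossing. Together with the three antipodal flips they lead to $H_{i+1}+e_i$. Now $q$ is joined to $b$ and $q'$ to $b'$, so $e_i\to e_{i+1}$ is a valid flip. After $k$ such rounds we reach $H_{k+1}+e_{k+1}=T_F$.
\end{proof}

From now on fix a shortest sequence $T_0,\dots,T_d$. It keeps all happy edges. We call its temporary edges \emph{green}, even if they occupy a segment of $T_I\cup T_F$. So ``red'' refers only to edges that have been present from the start, and ``blue'' only to edges that stay until the end. Then $d$ equals $6k+1$ plus the number of green edges. The \emph{level} of a green edge is the larger level of its two endpoints.

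For $1\le i\le k$, let $T_{s_i}$ be the first tree with a blue edge of stage at least $i$. Let $T_{t_i}$ be the last tree with a red edge of stage at most $i$.

\begin{lemma}\label{lem:start}
Suppose that in $T_{s_i}$ exactly the first $\kappa$ and the first $\kappa'$ edges of the two chains starting at stage $i$ are missing, before the first edge of each chain that is still present. Let $R$ be the set of points that lie behind neither of these two present edges. Then $\kappa+\kappa'\ge1$, and $T_{s_i}$ has at least $\kappa+\kappa'$ green edges within $R$ whose levels lie between $i$ and
\[
j(i)=i+\big\lfloor(\max\{\kappa,\kappa'\}+1)/3\big\rfloor.
\]
\end{lemma}

\begin{proof}
The tree has exactly one blue edge of stage at least $i$. By (A), we have $\kappa+\kappa'\ge1$, no earlier red edge is present, and no edge joins $N$ to $N'$.

Partition $R$ into groups. Two groups are $N\cup\{b\}$ and $N'\cup\{b'\}$. Every other point forms its own group, except that $y_h$ joins the group of $x_h$, and $y_h'$ that of $x_h'$. For $\kappa=\kappa'=0$ this would give four groups. Every step along a chain adds exactly one group. Along the first chain these are the groups of $z,v,q,z'_{i+1},x_{i+2},\dots$, of levels $i,i+1,i+1,i+1,i+2,\dots$. So there are $4+\kappa+\kappa'$ groups, and no point of $R$ has level above $j(i)$.

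The set $R$ is cut out by two tree edges, so it is connected in $T_{s_i}$. Hence at least $3+\kappa+\kappa'$ tree edges join different groups. At most three of them are not green, namely the two chain edges that bound $R$ and the one blue edge of stage at least $i$. Indeed, every later chain edge has an endpoint outside $R$, and all remaining happy and blue edges within $R$ lie inside groups. The green edges between groups do not join $N$ to $N'$, so they have level at least $i$.
\end{proof}

\begin{lemma}\label{lem:end}
Suppose that every green edge of level greater than $i$ occupies one of the segments $e_{i+1},\dots,e_k$. Then $T_{t_i}$ and $T_{t_i+1}$ contain a green edge on the segment $e_i$.
\end{lemma}

\begin{proof}
The tree $T_{t_i}$ has exactly one red edge of stage at most $i$. By (B), it has no later blue edge and no green edge with an endpoint in $F\cup F'$. So only $zv$ and $bq$ can leave $F$, and only $z'v'$ and $b'q'$ can leave $F'$. Again by (B), one of $bq$ and $b'q'$ is absent, say $bq$. Then $zv$ is the unique red edge of stage at most $i$ and the only edge leaving $F$. It follows that $b'q'$ is the only edge leaving $F'$.

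The path from $b$ to $b'$ therefore avoids $F$ and $F'$. It also avoids $N',x',y',z'$, which are cut off by $b'q'$. So its last edge is $wb'$ for some $w\in N\cup\{b,x,y,z\}$. This edge is not happy, red, or blue, so it is green.

The next flip removes $zv$ and keeps $wb'$. It must insert an edge that leaves $F$, which is $bq$, a later blue edge, or some $e_j$ with $j>i$. Each of these joins $F$ to $F'\cup\{b\}$, and so it crosses $wb'$ unless $w=b$. Hence $wb'=e_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tracelower}]
Form intervals of levels as follows. The first is $[1,j(1)]$. If an interval ends at $j<k$, the next one is $[j+1,j(j+1)]$. In Lemma~\ref{lem:start} we have
\[
j(i)-i+1\le\kappa+\kappa',
\]
with equality only if $\{\kappa,\kappa'\}$ is $\{1,0\}$ or $\{2,0\}$. So each interval accounts for at least as many green edges as it has levels, and there are at least $k$ green edges.

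By Lemma~\ref{lem:seq} there are exactly $k$, and $d=7k+1$. Thus the intervals partition $\{1,\dots,k\}$, and every green edge is one of those found by Lemma~\ref{lem:start}. Each interval has one of two types.
\begin{itemize}
\item It is $\{i\}$. Then there is exactly one green edge of level $i$, and it lies in $T_{s_i}$. This tree still has a red edge of stage $i$, so $s_i\le t_i$.
\item It is $\{i-1,i\}$, with $\{\kappa,\kappa'\}=\{2,0\}$. Then the only point of level $i$ in the corresponding set $R$ is $x_i$ or $x_i'$. So no green edge occupies $e_i$.
\end{itemize}
There is no green edge of level $k+1$. We now go through the intervals from last to first. Suppose that an interval ends at $i$ and that the green edges of higher level are $e_{i+1},\dots,e_k$. By Lemma~\ref{lem:end}, the interval has the first type and its green edge is $e_i$. Hence the green edges are exactly $e_1,\dots,e_k$, and $e_i$ is present in all of $T_{s_i},\dots,T_{t_i+1}$.

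Next, let $T_u$ be a tree without a green edge. Let $i$ be the largest index with $s_i\le u$, or $i=0$ if there is none. If $i=0$, then $T_u$ has no blue edge and $T_u=T_I$. Otherwise $u>t_i$. If $i=k$, then $T_u$ has no red edge and $T_u=T_F$. If $0<i<k$, then $T_u$ has at most $6i$ blue and $6(k-i)$ red edges, which is one too few for a spanning tree.

So each of $T_1,\dots,T_{d-1}$ contains a green edge. It contains exactly one, because the green edges cross pairwise. Consequently each green edge except the last is flipped to the next one. Since $s_1\le\dots\le s_k$, they appear in the order $e_1,\dots,e_k$. The first flip inserts $e_1$ and must remove $e_0$, and the last flip removes $e_k$ and must insert $e_{k+1}$. The trace of $e_0$ is therefore $(e_0,e_1,\dots,e_{k+1})$, which has length $k+1$.
\end{proof}

\section{Conclusions and future work}

Shortest flip sequences can be forced to spend more than a seventh of their flips on a single edge, and Theorem~\ref{thm:traceupper} shows that our examples are extremal for their distance. Even so, a restriction to hull parking never costs more than a factor of $8/7$. Two constants remain undetermined.
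\begin{itemize}
\item The supremum of $\dH/d$ lies between $17/15\approx1.133$ and $8/7\approx1.143$. Theorem~\ref{thm:parkupper} is attained at $d=8$~\cite{ADKRV} and at $d=15$, but we do not know whether it is attained at $d=22$.
\item For $n=8k+4$, the largest value of $\tau$ on $n$ points lies between $(n+4)/8$ and $(n+4)/6$. What is the correct leading constant?
\end{itemize}
Our long trace visits every segment only once. In view of~\cite{Happy}, it is also natural to ask whether shortest sequences can be forced to remove and reinsert the same happy edge arbitrarily often.

\appendix
\section{Omitted details from Section~\ref{sec:cost}}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For every $f\in Q$, fix an option by which $S$ covers $f$, and call its two corners \emph{chosen}. A chosen corner is \emph{bad} if its outer gap is not in $S$. In that case the other gap of its pivot is admissible and lies in $S$. We first remove the bad corners and then the diagonals of $Q$.

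\emph{Step 1: The outer links of two bad corners are equal or have no flip in common.}
Let $\chi$ be a common flip. Suppose that $\chi$ is the pivot of one of the corners, say of an early corner with outer gap $g$. Then $g$ is the only gap of $\chi$ outside $S$, and $\chi$ is the last flip with gap $g$. So both links lie on $g$ and end at $\chi$, and they are equal.

Otherwise $\chi$ inserts or removes the diagonal of each corner. A diagonal has only one early and one late chosen corner, so $\chi$ removes one temporary diagonal and inserts another. But then only the outer gaps of these two corners are admissible, and neither corner is bad.

\emph{Step 2: Removing the bad corners.}
We treat their outer links one at a time. By symmetry, let the link belong to an early corner of $f$ on side $X$, and let it run from $\beta=(e\to f)$ to $\varphi=(y\to z)$. Let $g\notin S$ be its gap, let $g'\in S$ be the other gap of $\varphi$, and let $h$ be the gap of $\beta$ on the other side $Y$. The edge $e$ is not temporary, because $g'$ is admissible. The edge $z$ is not temporary either, because in $\Seq$ it bounds a face with gap $g$ that never changes again.

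The flips on side $X$ between $\beta$ and $\varphi$ have neither gap $g$ nor gap $h$. We move them in front of $\beta$, and we move the flips on side $Y$ behind $\varphi$. Now $\beta$ and $\varphi$ are consecutive, and we replace them by
\[
y\to g',\qquad e\to z,\qquad g'\to f.
\]
To see that this is valid, let $T$ be the tree before $\beta$ and put $R=T-e-y$. After $\varphi$, the gap $g'$ is a gap of $f$, so $R+z+g'$ is a plane spanning tree. Before $\varphi$, the gaps of $f$ are $g$ and $h$, so the endpoints of $g'$ lie in one component of $R+y$. As $R+g'$ is acyclic, it has the same components as $R+y$. Hence $R+g'+e$ is a plane spanning tree too.

The three new flips have their gaps in $\{g,g',h\}$, which are the gaps of $\beta$ and $\varphi$. By Step 1, the outer links still to be treated therefore remain links between the same flips. The flip that inserts $f$ now has the gap $g'\in S$ on side $X$.

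The only other temporary diagonal whose insertion or removal has changed can be $y$. On one side of $y$, its removal still has the gap $g'$. On the other side, the late corner of $y$ had the outer link that we have just treated. If this corner is chosen, then it was bad with pivot $\beta$. So $h\in S$, and $h$ is the gap of $y$ on that side before $\beta$. This is now the gap of the flip $y\to g'$ on that side, so this corner has been repaired as well.

\emph{Step 3: Removing the diagonals of $Q$.}
Now every $f\in Q$ is inserted by a flip $e\to f$ with a gap $h\in S$ on some side $X$, and removed by a flip $f\to e'$ with a gap $h'\in S$ on the other side $Y$. As in~\cite{ADKRV}, we replace this part of the sequence by
\[
e\to h,\quad\text{the flips on side $Y$},\quad h\to h',\quad\text{the flips on side $X$},\quad h'\to e'.
\]
We omit the first flip if $e=h$ and the last one if $h'=e'$. The new sequence is valid by Observation~\ref{obs}(b). The flips $e\to h$ and $h'\to e'$ have the same gaps as $e\to f$ and $f\to e'$, and the flips on both sides keep their gaps. So we can repeat this for all members of $Q$.

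The resulting sequence inserts the diagonals of $\Seq$ other than those in $Q$, and otherwise only hull edges from $S$. Lemma~\ref{lem:first} with $C=\CH$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corners}]
Let $f$ be inserted by $\beta$ and removed by $\delta$.

(a) Links on different sides of $f$ have different gaps. On one side, let $\varphi_1,\dots,\varphi_r$ be the flips in the lifetime of $f$ that change its face, where $r\ge3$. The outer links run from $\beta$ to $\varphi_1$ and from $\varphi_r$ to $\delta$. One inner link starts at $\varphi_1$, and the other ends at $\varphi_r$. So the only possible coincidence is a single inner link from $\varphi_1$ to $\varphi_r$.

As $r\ge3$, such a link is not a face of $f$. Hence the diagonal $z$ inserted by $\varphi_1$ separates it from $f$. The flip $\varphi_r$ merges this face with a face of $f$, so it removes $z$. Then $z$ is a temporary diagonal whose face on one side does not change during its lifetime. This contradicts Lemma~\ref{lem:three}(a).

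(b) Let the option consist of the early corner on side $X$, with pivot $\varphi$, and the late corner on side $Y$, with pivot $\bar\varphi$. Reorder the lifetime of $f$ so that the flips on side $X$ come first. Then $\beta,\varphi,\bar\varphi,\delta$ occur in this order. Suppose that all four links are corner links of $f'\neq f$.

Every corner link of $f'$ starts or ends at a pivot of $f'$. The two outer links of our option thus show that $f'$ has pivots $\pi\in\{\beta,\varphi\}$ and $\bar\pi\in\{\bar\varphi,\delta\}$. So the flips $\pi,\varphi,\bar\varphi,\bar\pi$ all occur in the lifetime of $f'$. Each of them inserts $f$, removes $f$, or changes a face of $f$. They therefore all lie on the side $X'$ of $f'$ that contains $f$.

Each of the four links has $\varphi$ or $\bar\varphi$ as an end, so all four lie on side $X'$. They are thus exactly the four corner links of $f'$ on that side, and $\pi$ is the early pivot there. One of the four links then runs from the insertion of $f'$ to $\pi$. But the only one of them that ends at $\beta$ or $\varphi$ is the link from $\beta$ to $\varphi$. So $\beta$ inserts $f'$, a contradiction.
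\end{proof}

\end{document}
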